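\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rema}[theo]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathcal Q}
\def\fln{\mathcal{F}\ell ags(\C^n)}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Cohomological rigidity of Hessenberg varieties]{Cohomological rigidity of regular nilpotent Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a regular nilpotent Hessenberg variety of type $A$ is determined, as an algebraic variety, by its integral cohomology ring. The classifications of these varieties up to isomorphism, homeomorphism and homotopy equivalence therefore coincide, and all three are given by unit interval graphs. For connected Hessenberg functions on at least five letters, every isomorphism of cohomology rings is induced by a homeomorphism. We also obtain the diffeomorphism classification of the regular semisimple Hessenberg varieties whose graphs are $2$-connected.
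\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we show that two regular nilpotent Hessenberg varieties of type $A$ are isomorphic as soon as their integral cohomology rings are.\footnote{All ring isomorphisms are assumed to preserve degrees.} No basis, ample cone or group action is assumed to be preserved. This gives the topological classification of these varieties, and it solves the cohomological rigidity problem for them. For connected Hessenberg functions on $n\ge 5$ letters we also determine all isomorphisms between the rings, and we realize each of them by a homeomorphism.

The setting is the following. A \textbf{Hessenberg function} is a nondecreasing map $h$ from $[n]=\{1,\dots,n\}$ to itself with $h(j)\ge j$ for all $j$. Together with an $n\times n$ matrix $M$ it defines the \textbf{Hessenberg variety}
\[
\Hess(M,h):=\{V_\bullet\in\fln \mid MV_j\subseteq V_{h(j)} \text{ for all } j\}.
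\]
We write $X_h$ for this variety when $M$ is the nilpotent Jordan block $N$. The $X_h$ are singular in general. They include the Peterson variety, for which $h(j)=j+1$ for $j<n$, and the flag variety. Fukukawa, Harada and Masuda \cite{FHM} presented the cohomology ring of the Peterson variety by $n-1$ quadrics. Presentations for all $h$ were then found by Abe, Harada, Horiguchi and Masuda \cite{AHHM}, and in all Lie types by Abe, Horiguchi, Masuda, Murai and Sato \cite{AHMMS}. These results compute the ring from the variety. We go in the opposite direction.

The question whether the integral cohomology ring determines a space within a given class was posed for toric manifolds by Masuda and Suh \cite{MS}, and it has a positive answer for Bott manifolds \cite{CHJ}. For subvarieties of the flag variety, the closest result known to us is the classification of Ding's Schubert varieties by Develin, Martin and Reiner \cite{DMR}. Both classes consist of smooth towers of projective bundles. Richmond and Slofstra \cite{RS} treat arbitrary Schubert varieties, using isomorphisms that preserve the Schubert basis.

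Our starting point is an idea familiar from the study of flag manifolds (see \cite{Pa}): an isomorphism that preserves the Killing form on $H_2$ must be an automorphism of the root lattice. Two further steps are needed. First, the Killing form is usually only one of many quadratic relations, all of which are combinations of the quadrics of \cite{FHM}. We single it out by studying their ranks and signatures. Second, $h$ has to be recovered from the ideal of relations when the variables are known only up to order. We do this with one polynomial for each pair of variables. Our arguments use type $A$ and the integral lattice, and we make no claim for other types or for rational coefficients. For regular semisimple $M$ we treat only the $2$-connected case.

Section~\ref{sec2} collects known facts, and the main results, Theorems~\ref{theo:class} and~\ref{theo:strong}, are stated in Section~\ref{sec3}. In Section~\ref{sec4} we deduce them from the invariance of the Killing form, which is established in Section~\ref{sec5}.

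\section{Hessenberg varieties and their graphs}\label{sec2}

Let $G_h$ be the graph on $[n]$ whose edges are the pairs $\{j,k\}$ with $j<k\le h(j)$. Graphs of this form are called unit interval graphs. We say that $h$ is \textbf{connected} if $G_h$ is, that is, if $h(j)>j$ for all $j<n$. In general the components of $G_h$ are intervals, and each has its own Hessenberg function. If $h(j)=j$, then $V_j=\ker N^j$ on all of $X_h$. Hence $X_h$ is the product of the varieties attached to the components of $G_h$, and an isolated vertex contributes a point.

Let $x_k$ be the first Chern class of $(V_k/V_{k-1})^*$. Two vertices of $G_h$ are \textbf{twins} if they have the same closed neighborhood. The classes of twins are intervals. We will use three kinds of maps.
\begin{enumerate}
\item[(a)] Complex conjugation is a homeomorphism of $X_h$. It sends each $x_k$ to $-x_k$.
\item[(b)] Define the \textbf{transpose} $h^t$ by letting $G_{h^t}$ be the image of $G_h$ under $k\mapsto n+1-k$. The operator $N$ is self-adjoint for the bilinear form $\sum_k u_kv_{n+1-k}$. So $V_j\mapsto V_{n-j}^\perp$ is an isomorphism of varieties $X_h\to X_{h^t}$. It pulls $x_k$ back to $-x_{n+1-k}$.
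\item[(c)] Suppose $j$ and $j+1$ are twins. Then $h(j)=h(j+1)$ and $j$ is not a value of $h$, so membership in $X_h$ does not depend on $V_j$. Replacing $V_j/V_{j-1}$ by its Hermitian complement in $V_{j+1}/V_{j-1}$ is a homeomorphism of $X_h$. It exchanges $x_j$ and $x_{j+1}$ and fixes the other $x_k$.
\end{enumerate}

\begin{theo}[Roberts \cite{Ro}; see also \cite{DHH}]\label{theo:roberts}
Let $h$ and $h'$ be connected. Every isomorphism $G_h\to G_{h'}$ either preserves or reverses the order of the classes of twins. Thus it is a product of transpositions of consecutive twins, possibly followed by $k\mapsto n+1-k$, and $h'\in\{h,h^t\}$.
\end{theo}

The nonempty intersections of $X_h$ with the Schubert cells form a paving by affine spaces \cite{Ty}. In particular $H^*(X_h;\Z)$ is torsion free. The ring structure over $\R$ is as follows.

\begin{theo}[{\cite[Theorem A]{AHHM}}]\label{theo:AHHM}
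The map $\R[x_1,\dots,x_n]\to H^*(X_h;\R)$ is surjective, and its kernel $I_h$ is generated by
\[
f_j:=\sum_{k=1}^{j}x_k\prod_{l=j+1}^{h(j)}(x_k-x_l)\qquad (j=1,\dots,n).
\]
\end{theo}

The $f_j$ form a regular sequence, so the highest polynomial degree that occurs in the quotient is $\sum_j(h(j)-j)$, the number of edges of $G_h$.

We also need a description of $I_h$ that does not refer to the order of the vertices. It is the type $A$ case of a result of \cite{AHMMS}, and we include the short proof. A \textbf{spline} is a tuple $\psi=(\psi_1,\dots,\psi_n)$ of polynomials such that $x_k-x_l$ divides $\psi_k-\psi_l$ for each edge $\{k,l\}$ of $G_h$.

\begin{lemm}\label{lemm:spline}
The ideal $I_h$ consists of the sums $\sum_kx_k\psi_k$, where $\psi$ is a spline.
\end{lemm}

\begin{proof}
Put $\psi^{(j)}_k=\prod_{l=j+1}^{h(j)}(x_k-x_l)$ for $k\le j$ and $\psi^{(j)}_k=0$ for $k>j$. This is a spline, and the corresponding sum is $f_j$. If a spline $\psi$ vanishes at all vertices greater than $j$, then $\psi^{(j)}_j$ divides $\psi_j$. By induction on $j$, every spline is a polynomial combination of the $\psi^{(j)}$.
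\end{proof}

In particular $I_h$ contains all homogeneous symmetric polynomials of positive degree.

\section{A classification by $H^*(X_h;\Z)$}\label{sec3}

Before stating the results we extract from the cohomology ring the data that the proofs will use. Call $i$ a \textbf{node} if $h(i)>i$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let $L_h$ be the lattice with basis
\[
a_i:=e_i-e_{i+1}\qquad (i \text{ a node}).
\]
We regard the $x_k$ as coordinates on $\R^n$ and put
\[
p_i:=x_1+\dots+x_i,\qquad \alpha_i:=x_i-x_{i+1},\qquad \eta:=x_1^2+\dots+x_n^2 .
\]
The space $E_h:=L_h\otimes\R$ is the zero set of the linear generators $f_j=p_j$, $h(j)=j$, of $I_h$. So we may regard $I_h$ as an ideal of polynomial functions on $E_h$.

\begin{defi}
An \emph{equivalence} from $h$ to $h'$ is an isomorphism of groups $\varphi\colon L_h\to L_{h'}$ such that $\varphi^*I_{h'}=I_h$.
\end{defi}

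\begin{lemm}\label{lemm:lattice}
Pairing with $x_1,\dots,x_n$ identifies $H_2(X_h;\Z)$ with $L_h$. Consequently, if $H^*(X_{h'};\Z)\to H^*(X_h;\Z)$ is a ring isomorphism, then the dual of its degree two part is an equivalence from $h$ to $h'$.
\end{lemm}

\begin{proof}
For each node $i$, the $i$-th Schubert curve lies in $X_h$, and its class corresponds to $a_i$. By Theorem~\ref{theo:AHHM} the second Betti number of $X_h$ is the number of nodes. Hence these curves are the closures of all the one-dimensional cells of the paving, and they form a basis of $H_2(X_h;\Z)$. The second statement holds because $I_h$ is the kernel of the map from the symmetric algebra of $H^2(X_h;\R)$ to $H^*(X_h;\R)$.
\end{proof}

Partition the nodes into intervals, called \textbf{blocks}, by putting $i$ and $i+1$ in the same block exactly when $h(i)\ge i+2$. A node $i$ is a \textbf{bridge} if $\{i\}$ is a block; this means that $\{i,i+1\}$ is a bridge of the graph $G_h$. Let $\Q_h$ be the space of quadratic forms on $E_h$ that lie in $I_h$. We use the same letter for a quadratic form and its polarization, so that $q(u)=q(u,u)$, and $\ker q$ denotes the radical of $q$.

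\begin{lemm}\label{lemm:quadrics}
The space $\Q_h$ consists of the forms $q_d:=\sum_i d_i\,p_i\alpha_i$, where $d$ is a real function on the nodes that is constant on each block. For nodes $i\le j$ we have
\begin{equation}\label{eq:gram}
q_d(a_i,a_j)=\begin{cases}2d_i & \text{if } j=i,\\ -\tfrac12(d_i+d_j) &\text{if } j=i+1,\\ 0&\text{if } j\ge i+2.\end{cases}
\end{equation}
If $d_i=1$ for all $i$, then $q_d=\eta$.
\end{lemm}

\begin{proof}
The generator $f_j$ is quadratic exactly when $j$ is the last node of a block. In that case summation by parts gives
\begin{equation}\label{eq:abel}
f_j=\sum_{k\le j}x_k^2-p_jx_{j+1}=\sum_{i\le j}p_i\alpha_i .
\end{equation}
This proves the first statement. The others follow by evaluation on the $a_i$.
\end{proof}

For the Peterson variety every node is a bridge, and $p_i\alpha_i=p_i(2p_i-p_{i-1}-p_{i+1})$ is twice the $i$-th relation of \cite{FHM} in ordinary cohomology.

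We can now state the main results.

\begin{theo}\label{theo:class}
Let $h$ and $h'$ be Hessenberg functions, on any numbers of letters. The following are equivalent.
\begin{enumerate}
\item The rings $H^*(X_h;\Z)$ and $H^*(X_{h'};\Z)$ are isomorphic.
\item The spaces $X_h$ and $X_{h'}$ are homotopy equivalent.
\item The varieties $X_h$ and $X_{h'}$ are isomorphic.
\item The graphs $G_h$ and $G_{h'}$ are isomorphic after deleting isolated vertices.
\end{enumerate}
If $h$ and $h'$ are connected, these conditions hold if and only if $h'\in\{h,h^t\}$.
\end{theo}

\begin{theo}\label{theo:strong}
Let $h$ and $h'$ be connected Hessenberg functions on $[n]$, where $n\ge5$. Every ring isomorphism $H^*(X_{h'};\Z)\to H^*(X_h;\Z)$ is given by
\[
x_{\sigma(k)}\mapsto\varepsilon x_k\qquad(k=1,\dots,n)
\]
for a sign $\varepsilon$ and a graph isomorphism $\sigma\colon G_h\to G_{h'}$. Conversely, each such pair $(\varepsilon,\sigma)$ is induced by a homeomorphism $X_h\to X_{h'}$. In particular,
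\[
\Aut H^*(X_h;\Z)\cong\{\pm1\}\times\Aut(G_h).
\]
\end{theo}

Let $S$ be a diagonal matrix with distinct eigenvalues. Then $Y_h:=\Hess(S,h)$ is smooth \cite{DPS}, and its diffeomorphism type does not depend on $S$.

\begin{coro}\label{coro:ss}
Let $h$ and $h'$ be connected Hessenberg functions on $[n]$ and $[n']$, and suppose that $h(j)\ge j+2$ for all $j\le n-2$. The following are equivalent: the rings $H^*(Y_h;\Z)$ and $H^*(Y_{h'};\Z)$ are isomorphic; the manifolds $Y_h$ and $Y_{h'}$ are diffeomorphic; $h'\in\{h,h^t\}$.
\end{coro}

\begin{rema}
Betti numbers are far from sufficient in Theorem~\ref{theo:class}. Those of $X_h$ depend only on the multiset of the numbers $h(j)-j$. For connected $h$ on $n\ge2$ letters there are at most $2^{n-2}$ such multisets, while the number of functions $h$ is the Catalan number $\frac1n\binom{2n-2}{n-1}$.
\end{rema}

\begin{rema}
Some lower bound on $n$ is needed in Theorem~\ref{theo:strong}. On the Peterson surface ($n=3$) the relations are $p_1p_2=2p_1^2=2p_2^2$, and $(p_1,p_2)\mapsto(p_2,4p_2-p_1)$ defines an automorphism of infinite order.
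\end{rema}

\section{Isometries and divided symmetrization}\label{sec4}

Objects attached to $h'$ will carry a prime. Given an equivalence $\varphi$, we often use it to identify $L_h$ with $L_{h'}$. A single lattice then carries two bases $(a_i)$ and $(a'_i)$, a single space $\Q=\Q_h=\Q_{h'}$ of quadratic forms, and two members $\eta,\eta'$ of $\Q$. Both are positive definite and take even values on the lattice. All the results of Section~\ref{sec3} rest on the following statement, which is proved in Section~\ref{sec5}.

\begin{lemm}\label{lemm:key}
Let $h$ and $h'$ be connected Hessenberg functions on $[n]$, where $n\ge5$. Every equivalence $\varphi$ from $h$ to $h'$ satisfies $\varphi^*\eta'=\eta$.
\end{lemm}

The next two statements do not depend on Lemma~\ref{lemm:key}, and they will be used in its proof. The first is the classical argument for the uniqueness of the orthogonal decomposition of a root lattice. For a component $C$ of $G_h$ with at least two vertices, let $L_C\subseteq L_h$ be the lattice of vectors supported on $C$.

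\begin{lemm}\label{lemm:components}
An equivalence from $h$ to $h'$ matches the lattices $L_C$ bijectively with the lattices $L'_{C'}$, and it restricts to equivalences between the Hessenberg functions of the corresponding components.
\end{lemm}

\begin{proof}
In an orthogonal direct sum of even positive definite lattices, a vector of norm $2$ lies in one summand. Two such vectors that are not orthogonal lie in the same summand. Therefore:
\begin{equation}\label{eq:summand}
\text{a root sublattice of type $A_k$, $k\ge1$, lies in a single summand.}
\end{equation}
By \eqref{eq:gram}, the $L'_{C'}$ are mutually orthogonal for every member of $\Q$, and in particular for $\eta$. So each $L_C$ lies in some $L'_{C'}$. By symmetry the two decompositions agree. By Lemma~\ref{lemm:spline}, the restriction of $I_h$ to $L_C\otimes\R$ is the ideal of the component $C$.
\end{proof}

The second statement reads off the edges of $G_h$ from the ideal. For $i\ne j$ put
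\[
F_{ij}:=x_i\prod_{k\ne i,j}(x_i-x_k).
\]

\begin{prop}\label{prop:edges}
Let $h$ be connected. Then $x_1^{n-1}\notin I_h$, and $F_{ij}\notin I_h$ if and only if $\{i,j\}$ is an edge of $G_h$.
\end{prop}

\begin{proof}
If $\{i,j\}$ is not an edge, the tuple with entry $\prod_{k\ne i,j}(x_i-x_k)$ at $i$ and $0$ elsewhere is a spline, so $F_{ij}\in I_h$.

For the remaining assertions we use Postnikov's divided symmetrization \cite{Po}, in the version for trees studied by Petrov \cite{Pe}. For a rooted tree $T$ let $\Delta_T=\prod(x_k-x_l)$, the product over all edges from a parent $k$ to a child $l$. For a polynomial $g$ put
\[
\langle g\rangle_T:=\sum_w w\Big(\frac{g}{\Delta_T}\Big),
\]
where $w$ runs over the permutations of the vertices of $T$. This is a polynomial, because $\Delta_T$ divides the Vandermonde determinant. If $g$ is homogeneous, then $\langle g\rangle_T$ is a constant when $\deg g=|T|-1$, and it is zero when $\deg g<|T|-1$.

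\emph{Step 1. If $T$ is a spanning tree of $G_h$, then $\langle g\rangle_T=0$ for every homogeneous $g\in I_h$ of degree $n-1$.} Write $g=\sum x_k\psi_k$ with $\psi$ a spline of degree $n-2$, and let $o$ be the root. For $l\ne o$ let $l^-$ be the parent of $l$, and let $D_l$ consist of $l$ and its descendants. Then
\[
g=\psi_o\sum_{k=1}^n x_k+\sum_{l\ne o}(\psi_l-\psi_{l^-})\sum_{k\in D_l}x_k .
\]
The first term contributes $\langle\psi_o\rangle_T\sum x_k=0$. In the term of $l$, the factor $x_{l^-}-x_l$ of $\Delta_T$ cancels against $\psi_l-\psi_{l^-}$. The sum of $w((\psi_l-\psi_{l^-})/\Delta_T)$ over the permutations $w$ that preserve $D_l$ is therefore a polynomial. It is homogeneous of degree $-1$, so it vanishes. These permutations fix $\sum_{k\in D_l}x_k$, and Step~1 follows.

\emph{Step 2. Let $T$ be any tree with root $o$, and let $P_T(t)=\prod_{k\in T}(t-x_k)$. There is a constant $c_T>0$ such that}
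\begin{equation}\label{eq:tree}
\sum_w w\Big(\frac1{(t-x_o)\Delta_T}\Big)=\frac{c_T}{P_T(t)}.
\end{equation}
The left side times $P_T(t)$ is $\langle\prod_{k\ne o}(t-x_k)\rangle_T$. This polynomial in $t$ and the $x_k$ is homogeneous of degree zero, so it is a constant $c_T$. It is $1$ if $T$ is a point. Otherwise let one of the variables $x_k$ tend to infinity. A term tends to zero unless this variable occupies a leaf $v\ne o$, and the terms in which it occupies such a leaf add up in the limit to $c_{T-v}$. Thus $c_T=\sum_v c_{T-v}>0$ by induction.

Take a spanning tree rooted at $1$ and compare the coefficients of $t^{-n}$ in \eqref{eq:tree}. This gives $\langle x_1^{n-1}\rangle_T=c_T$, so $x_1^{n-1}\notin I_h$ by Step~1.

\emph{Step 3. If $T$ is a tree on $[n]$ with root $i$, and $j$ is a child of $i$, then $\langle F_{ij}\rangle_T>0$.} We use induction on $n$. Again let one of the variables, which we call $t$, tend to infinity. A term in which $t$ occupies a vertex $v\ne i$ tends to zero unless $v$ is a leaf other than $j$. Such a leaf contributes the corresponding constant for $T-v$, which is positive by induction.

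It remains to consider the terms in which $t$ occupies $i$. Let $T_1,\dots,T_s$ be the subtrees rooted at the children of $i$, with $T_1$ rooted at $j$. Fix a distribution of the other variables among these subtrees, and let $P_1,\dots,P_s$ be the resulting polynomials $P_{T_b}(t)$. In these terms $F_{ij}$ becomes $tP_1\cdots P_s/(t-x_j)$. Apply \eqref{eq:tree} to $T_2,\dots,T_s$, and apply its $t$-derivative to $T_1$. The terms with the given distribution add up to
\[
tP_1\cdots P_s\cdot\frac{c_{T_1}}{P_1^2}\frac{dP_1}{dt}\cdot\prod_{b=2}^s\frac{c_{T_b}}{P_b}
=\frac{t}{P_1}\frac{dP_1}{dt}\prod_{b=1}^s c_{T_b}.
\]
This tends to $|T_1|\prod_b c_{T_b}>0$, which proves Step~3.

Every edge $\{i,j\}$ of $G_h$ lies in a spanning tree, so Steps~1 and~3 give $F_{ij}\notin I_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:strong}]
Let $\varphi$ be any equivalence from $h$ to $h'$. By Lemma~\ref{lemm:key} it is an isometry of the root lattice $A_{n-1}$. Such an isometry is a permutation of the coordinates up to a global sign \cite[Chapter 4]{CS}, say $\varphi^*x_{\sigma(k)}=\varepsilon x_k$. Then $\varphi^*F_{\sigma(i)\sigma(j)}=\pm F_{ij}$, and Proposition~\ref{prop:edges} shows that $\sigma$ is an isomorphism $G_h\to G_{h'}$.

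A ring isomorphism gives an equivalence by Lemma~\ref{lemm:lattice}. It is determined by this equivalence, since the rings are torsion free and are generated in degree two over $\R$. This proves the first assertion. By Theorem~\ref{theo:roberts}, each pair $(\varepsilon,\sigma)$ is induced by a composite of the maps (a), (b) and (c) of Section~\ref{sec2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:class}]
We first show:
\begin{equation}\label{eq:conn}
\text{if $h$ and $h'$ are connected and equivalent, then $h'\in\{h,h^t\}$.}
\end{equation}
The two graphs have the same number $n$ of vertices, since $L_h$ has rank $n-1$. They have the same number of edges by the remark after Theorem~\ref{theo:AHHM}. For $n\le4$ these numbers determine $h$ up to transposition. Indeed, for $n=4$ the functions are $2344$, the transposed pair $3344$ and $2444$, $3444$, and $4444$, with $3,4,5,6$ edges respectively; the cases $n\le3$ are clear. For $n\ge5$ the preceding proof gives $G_h\cong G_{h'}$, and Theorem~\ref{theo:roberts} applies.

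Now (1) implies (4) by Lemma~\ref{lemm:lattice}, Lemma~\ref{lemm:components} and \eqref{eq:conn}. Next, (4) implies (3) by the product decomposition, Theorem~\ref{theo:roberts} and the isomorphism (b). Clearly (3) implies (2), and (2) implies (1). The last sentence follows from Theorem~\ref{theo:roberts}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:ss}]
We use two known facts. By \cite{DPS}, $Y_h$ is paved by affine spaces indexed by the permutations $w$ of $[n]$, and the dimension of the cell of $w$ is the number of edges $j<k$ of $G_h$ with $w(j)>w(k)$. By \cite[Theorem B]{AHHM}, the kernel of $\R[x_1,\dots,x_n]\to H^*(Y_h;\R)$ is $I_h$.

Suppose that the cell of $w$ has dimension one. Then $w$ has a single descent $j$. Our hypothesis on $h$ gives $w(j-1)<w(j+1)$ and $w(j)<w(j+2)$ whenever these are defined, so $w$ is a simple transposition. Hence $b_2(Y_h)=n-1$.

Assume that the rings are isomorphic. Comparing total ranks gives $n'=n$, and then $b_2(Y_{h'})=n-1$ too. Both varieties contain all the Schubert curves, so their second homology groups map isomorphically onto $L_h=L_{h'}$. As in Lemma~\ref{lemm:lattice} we obtain an equivalence, and $h'\in\{h,h^t\}$ by \eqref{eq:conn}. Finally, $V_j\mapsto V_{n-j}^\perp$, taken for the form $\sum u_kv_k$, is an isomorphism $Y_h\to Y_{h^t}$.
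\end{proof}

\section{Proof of Lemma~\ref{lemm:key}}\label{sec5}

Throughout this section $h$ and $h'$ are connected Hessenberg functions on $[n]$, with $n\ge2$, and $r=n-1$. Their lattices are identified with one lattice $L$ by an equivalence. Each of them has $m=\dim\Q$ blocks. The map (b) of Section~\ref{sec2} gives an equivalence from $h$ to $h^t$ that preserves $\eta$ and replaces the index $i$ by $n-i$ in $a_i$, $p_i$ and $\alpha_i$. So we are free to transpose $h$ or $h'$, and every statement below has a mirror image.

We begin with two properties of the Gram matrix \eqref{eq:gram}. For an interval $J\subseteq[r]$ let $q_d|_J$ be the restriction of $q_d$ to the span of the $a_i$ with $i\in J$.

\begin{lemm}\label{lemm:gram}
Let $d\in\R^r$.
\begin{enumerate}
\item Suppose that $q_d|_J$ is positive semidefinite. Then either $d$ vanishes on $J$, or $d$ is positive on $J$ and $q_d|_J$ has corank at most one.
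\item Suppose that $j<r$ is the last index with $d_j\ne0$. Then $q_d$ is isomorphic to the orthogonal sum of $q_d|_{[1,j-1]}$, a hyperbolic plane and a zero form. The vectors $a_i$ with $i\ge j+2$ lie in $\ker q_d$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $d_i\ge0$ on $J$. If $d_i=0$, then the $i$-th row of the Gram matrix vanishes, so $d$ vanishes at the neighbors of $i$ in $J$. If $d$ is positive on $J$, then the Gram matrix is tridiagonal with nonzero entries next to the diagonal, so its corank is at most one.

(2) The vector $a_{j+1}$ is isotropic, and $a_j$ is the only basis vector not orthogonal to it. So $a_j$ and $a_{j+1}$ span a hyperbolic plane. If $j>1$, add a multiple of $a_{j+1}$ to $a_{j-1}$ to make it orthogonal to this plane. This does not change the Gram matrix of $a_1,\dots,a_{j-1}$. The last assertion is clear.
\end{proof}

We treat the case without bridges first.

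\begin{lemm}\label{lemm:nobridge}
If neither $h$ nor $h'$ has a bridge, then $\eta'=\eta$.
\end{lemm}

\begin{proof}
If $m=1$, the two forms are proportional, and both have minimum $2$ on $L\setminus\{0\}$. So let $m\ge2$. Let $B_1,\dots,B_m$ be the blocks of $h$ in increasing order. Each has at least two nodes. Put
\[
r_k=\max B_k,\qquad b_k=\sum_{i\in B_k}p_i\alpha_i,\qquad g_k=b_1+\dots+b_k,
\]
so that $g_0=0$ and $g_m=\eta$. We will show that $b'_k=b_k$ for all $k$, after transposing $h'$ if necessary.

Let $0<k<m$. By Lemma~\ref{lemm:gram}(2), the form $g_k$ has rank $r_k+1$ and exactly one negative eigenvalue, and its radical is spanned by the $a_i$ with $i\ge r_k+2$. Likewise $\eta-g_k$ has exactly one negative eigenvalue, and its radical is spanned by the $a_i$ with $i\le r_k-1$. The dimensions of the two radicals add up to $r-2$. Hence the eigenvalues of $g_k$ relative to $\eta$ are $0$, $1$, one negative number, and one number greater than $1$.

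\emph{Step 1. Subspaces determined by $\Q$.} For $1\le k\le m$ let
\[
K_k:=\ker g_{k-1}\cap\ker(\eta-g_k).
\]
This space is spanned by those $a_i$ for which $i$ and its neighbors in $[r]$ lie in $B_k$. So the $K_k$ are linearly independent, $K_1$ and $K_m$ are nonzero, and for $q_d\in\Q$ we have
\begin{equation}\label{eq:eigen}
q_d(u,\cdot)=d_{r_k}\,\eta(u,\cdot)\qquad(u\in K_k).
\end{equation}
We claim that a vector $u\ne0$ lies in some $K_k$ if and only if
\begin{enumerate}
\item[(i)] the linear forms $q(u,\cdot)$, $q\in\Q$, span a line, and
\item[(ii)] $u$ is not in the radical of a nonzero positive semidefinite member of $\Q$.
\end{enumerate}
These conditions are necessary by \eqref{eq:eigen} and Lemma~\ref{lemm:gram}(1). Conversely, by (i), $u$ is an eigenvector of each $g_k$ relative to $\eta$. If the eigenvalue $\lambda$ were not $0$ or $1$, it would be the smallest or the largest eigenvalue. Then $g_k-\lambda\eta$ would be semidefinite, contrary to (ii). Taking the least $k$ for which the eigenvalue is $1$, we get $u\in K_k$.

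Conditions (i) and (ii) involve only $\Q$. Therefore the nonzero $K_k$ are, in some order, the nonzero $K'_k$.

\emph{Step 2. The end blocks.} Let $K'_m=K_l$, and write $g'_{m-1}=q_d$. The radical of this form is $K_l$, so $d$ vanishes on $B_l$ by \eqref{eq:eigen}. Choose consecutive nodes $s,s+1$ in $B_l$. Then $q_d$ is the orthogonal sum of $q_d|_{[1,s]}$ and $q_d|_{[s+1,r]}$. It has only one negative eigenvalue, so one of the summands is positive semidefinite. That summand is zero by Lemma~\ref{lemm:gram}(1). Thus $K_l$ contains $a_1$ or $a_r$, and $l\in\{1,m\}$. In the same way $K'_1$ is $K_1$ or $K_m$. After transposing $h'$ we may assume that $K'_1=K_1$ and $K'_m=K_m$.

\emph{Step 3. The other blocks.} Let $0<k<m$ and write $g'_k=q_d$. Since $K_m\subseteq\ker g'_k$, the function $d$ vanishes on $B_m$. Its last nonzero value is therefore at $j=r_{l(k)}$ for some $l(k)<m$. The form $q_d$ has only one negative eigenvalue, so $q_d|_{[1,j-1]}$ is positive semidefinite by Lemma~\ref{lemm:gram}(2). As $d_{j-1}=d_j\ne0$, Lemma~\ref{lemm:gram} shows that $d_j>0$ and that $q_d$ has rank $j$ or $j+1$. This rank is $r'_k+1$, so
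\[
r_{l(k)}\in\{r'_k,\ r'_k+1\}.
\]
Since $r'_{k+1}\ge r'_k+2$, the map $k\mapsto l(k)$ from $[m-1]$ to itself is strictly increasing. Hence $l(k)=k$.

It follows that $b'_k=g'_k-g'_{k-1}$ is a combination of $b_1,\dots,b_k$, in which $b_k$ has a positive coefficient if $k<m$. By the mirror argument $b'_k$ is a combination of $b_k,\dots,b_m$, in which $b_k$ has a positive coefficient if $k>1$. So $b'_k$ is a positive multiple of $b_k$ for every $k$. The form $b_k$ is integer valued on $L$, and it takes the value $1$ at $a_i+a_{i+1}$ when exactly one of the nodes $i,i+1$ lies in $B_k$. The same is true of $b'_k$ in the primed basis. Hence $b'_k=b_k$, and summing over $k$ gives $\eta'=\eta$.
\end{proof}

Next we show that bridges are visible in $\Q$.

\begin{lemm}\label{lemm:bridges}
Let $n\ge5$. There is a bijection $i\mapsto i'$ from the bridges of $h$ to those of $h'$ such that $p'_{i'}=\pm p_i$ and $\alpha'_{i'}=\pm\alpha_i$.
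\end{lemm}

\begin{proof}
Let $q_d\in\Q$ be a nonzero form of rank at most two that takes rational values on $L$. We claim that $d$ is supported on one node, which is then a bridge. If $d_r=0$ or $d_1=0$, this follows from Lemma~\ref{lemm:gram}(2) or its mirror image. Otherwise $a_1$ and $a_r$ form an orthogonal basis modulo $\ker q_d$. Since $r\ge4$, the vector $a_2$ is orthogonal to $a_r$, so it is a multiple of $a_1$ modulo $\ker q_d$. The Gram determinant of $a_1,a_2$ vanishes, that is, $16d_1d_2=(d_1+d_2)^2$. This gives $d_2/d_1=7\pm4\sqrt3$, which is impossible because $d$ is rational. The claim follows.

The linear forms $p_i$ and $\alpha_i$ both map $L$ onto $\Z$. The claim therefore gives a bijection of bridges with $\{\pm p_i,\pm\alpha_i\}=\{\pm p'_{i'},\pm\alpha'_{i'}\}$. It remains to exclude the case $p'_{i'}=\pm\alpha_i$ and $\alpha'_{i'}=\pm p_i$. Suppose that it occurs, and put
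\[
\Lambda:=L\cap\ker\alpha_i=L\cap\ker p'_{i'},\qquad \Lambda_0:=\{u\in L\mid u_i=u_{i+1}=0\}.
\]
With respect to $\eta$, the lattice $\Lambda_0$ is a root lattice of type $A_{n-3}$. It is the kernel of the surjection $x_i\colon\Lambda\to\Z$.

The lattice $\Lambda$ has no nontrivial $\eta$-orthogonal decomposition. Indeed, by \eqref{eq:summand} such a decomposition would have the form $\Lambda_0\oplus\Z u$ with $u_i=u_{i+1}=1$. The other coordinates of $u$ would all be equal to $-2/(n-2)$, which is not an integer. On the other hand, if $1<i'<r$, then the $a'_k$ with $k<i'$ and those with $k>i'$ give a decomposition of $\Lambda$ that is orthogonal for every member of $\Q$. Hence $i'\in\{1,r\}$, and by symmetry $i\in\{1,r\}$. After transposing we may assume that $i=i'=1$. Note that $m\ge2$.

Suppose that $m=2$. Since $p_1\alpha_1$ vanishes on $\Lambda$, the restrictions of $\eta$ and $\eta'$ to $\Lambda$ are proportional. Both have minimum $2$, so they are equal. But the vectors of $\Lambda$ with $\eta'(u)=2$ span $\Lambda$, while those with $\eta(u)=2$ lie in $\Lambda_0$. This is a contradiction.

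Suppose that $m\ge3$. The radical $Z$ of $p_1\alpha_1=\pm p'_1\alpha'_1$ is spanned by $a_3,\dots,a_r$. We claim that the vectors orthogonal to $Z$ for every member of $\Q$ are the multiples of $a_1$. The vector $a_1$ has this property by \eqref{eq:gram}. If $u$ has it, then orthogonality for $\eta$ gives $u_3=\dots=u_n$. Let $j$ be the last node of the second block, so that $2\le j\le n-2$. Then $e_{j+1}-e_n\in Z$, and \eqref{eq:abel} gives
\[
0=f_j(u,e_{j+1}-e_n)=-\tfrac12p_j(u)=\tfrac12(n-j)u_n .
\]
Thus $u$ is a multiple of $a_1$, as claimed. The same holds for $h'$, so $a'_1=\pm a_1$. Then $1=p'_1(a'_1)=\pm\alpha_1(a_1)=\pm2$, which is again a contradiction.
\end{proof}

Lemma~\ref{lemm:bridges} allows us to cut both graphs along corresponding bridges. For a set $A$ of bridges of $h$, define $h_A(i)=i$ for $i\in A$ and $h_A(j)=h(j)$ for $j\notin A$. This is a Hessenberg function. Its blocks are those of $h$ other than the $\{i\}$ with $i\in A$, and $L_{h_A}$ is the common kernel in $L$ of the $p_i$ with $i\in A$. Moreover,
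\begin{equation}\label{eq:cut}
I_{h_A}\text{ is the restriction of $I_h$ to $E_{h_A}$.}
\end{equation}
To see this, note that the generators $f_j$ with $j\notin A$ are unchanged. For $i\in A$ the new generator $p_i$ restricts to zero, and by \eqref{eq:abel} the old one restricts to a member of $\Q_{h_A}$.

\begin{lemm}\label{lemm:onebridge}
Suppose that $h$ and $h'$ have exactly one bridge each, $i$ and $i'$, and that $p'_{i'}=\pm p_i$ and $\alpha'_{i'}=\pm\alpha_i$. Then $\eta'=\eta$.
\end{lemm}

\begin{proof}
The case $n=2$ is trivial, and $n=3$ does not occur. So let $n\ge4$. By \eqref{eq:cut} and Lemma~\ref{lemm:components}, the lattices of the components left after cutting the bridge are the same for $h$ and $h'$. After transposing $h'$ we may therefore assume that $i'=i$, that the $a_k$ with $k<i$ span the same lattice as the $a'_k$ with $k<i$, and likewise for $k>i$. By Lemma~\ref{lemm:nobridge}, $\eta'=\eta$ on each of these two lattices.

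Suppose first that $1<i<r$. Put $g=\sum_{k<i}p_k\alpha_k$. The forms $g$ and $g'$ agree at every $a_k$ with $k\ne i$, so $g'=g+s\,p_i\alpha_i$ for some $s\in\R$. By Lemma~\ref{lemm:gram}(2), $g'$ has rank $i$, whereas $g+s\,p_i\alpha_i$ has rank $i+1$ if $s\ne0$. Hence $g'=g$. The mirror argument applies to the sums over $k>i$. So $\eta'=\eta-p_i\alpha_i\pm p_i\alpha_i$. The minus sign would give $\eta'(a_i)=-2$, and therefore $\eta'=\eta$.

In the remaining case we may assume that $i=1$. Then $\eta'=\eta+s\,p_1\alpha_1$, and $s$ is an integer because $\eta'(a_1)=2+2s$ is even. The form $\eta'$ has determinant $n$ on $L$. Expanding its Gram matrix \eqref{eq:gram} along the first row gives
\[
2(1+s)(n-1)-(1+s/2)^2(n-2)=n .
\]
Assume that $s\ne0$. Then $s=4n/(n-2)$, so $n-2$ divides $8$, and $n$ is even.

The polynomial $\sum_{k=0}^{n-1}x_1^kx_2^{n-1-k}$ lies in the ideal generated by the symmetric polynomials of positive degree, hence in $I_h$. Substituting $x_1=p_1$ and $x_2=p_1-\alpha_1$, and using $p_1\alpha_1\in I_h$, we find that
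\[
n\,p_1^{n-1}\equiv\alpha_1^{n-1}\pmod{I_h}.
\]
The same congruence holds for $p'_1$ and $\alpha'_1$. Here $n-1$ is odd, and $p_1^{n-1}\notin I_h$ by Proposition~\ref{prop:edges}. So the signs in $p'_1=\pm p_1$ and $\alpha'_1=\pm\alpha_1$ are equal, and $p'_1\alpha'_1=p_1\alpha_1$. But then $\eta(a'_1)=2-2s<0$, which is impossible. Hence $s=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:key}]
Since $\eta'\in\Q_h$, it is enough by Lemma~\ref{lemm:quadrics} to show that $\eta'(a_i)=2$ for every node $i$. Let $A$ be the set of bridges of $h$ other than $i$, and let $A'$ be the set that corresponds to it under Lemma~\ref{lemm:bridges}. By \eqref{eq:cut} our equivalence restricts to an equivalence from $h_A$ to $h'_{A'}$. By Lemma~\ref{lemm:components} it restricts further to an equivalence from the component $C$ of $G_{h_A}$ that contains $i$ and $i+1$ to a component $C'$ of $G_{h'_{A'}}$.

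The bridges of $C$ are those bridges $k$ of $h$ for which $p_k$ is nonzero on $L_C$, and similarly for $C'$. So they correspond under Lemma~\ref{lemm:bridges}. If $i$ is not a bridge, then neither component has a bridge, and Lemma~\ref{lemm:nobridge} applies. If $i$ is a bridge, then each has exactly one, and Lemma~\ref{lemm:onebridge} applies. In both cases $\eta'=\eta$ on $L_C$, and so $\eta'(a_i)=2$.
\end{proof}

\end{document}
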